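\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}
\title[Gauss images and minimal Lagrangian submanifolds]{Hamiltonian non-displaceability of Gauss images and displaceable minimal Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no Hamiltonian diffeomorphism of the complex hyperquadric $Q_n(\C)$ separates the Gauss images of two closed hypersurfaces embedded in $S^{n+1}$. In particular, the Gauss image of every isoparametric hypersurface is Hamiltonian non-displaceable. We also construct Hamiltonian displaceable compact embedded minimal Lagrangian submanifolds of $Q_n(\C)$, $n\ge 8$, and of $\C P^n$, $n\ge 15$. They disprove a conjecture of Iriyeh, Ma, Miyaoka, Ohnita and Ono.
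\end{abstract}

\section{Introduction}

A hypersurface $N^n$ of the unit sphere $S^{n+1}\subset\R^{n+2}$ with unit normal field $\mathbf n$ determines a family of oriented normal great circles. This family is parametrized by the Gauss map
\[
\G:N\longrightarrow Q_n(\C),\qquad \G(x)=[x+\sqrt{-1}\,\mathbf n(x)],
\]
a Lagrangian immersion into the complex hyperquadric. When $N$ is isoparametric, the Gauss image $L=\G(N)$ is an embedded minimal Lagrangian submanifold. It is natural to ask whether $L$ is \emph{Hamiltonian non-displaceable}, that is, whether it meets $\varphi(L)$ for every $\varphi$ in the group $\Ham(Q_n(\C))$ of Hamiltonian diffeomorphisms.

Let $g$ be the number of distinct principal curvatures of $N$, and let $m_1\le m_2$ be their multiplicities. Iriyeh, Ma, Miyaoka and Ohnita \cite{IMMO} answered the question affirmatively unless
\[
(g,m_1,m_2)=(3,1,1),\quad (4,1,k)\ \ (k\ge1),\quad (6,1,1).
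\]
Together with H.~Ono, they also conjectured that every compact connected minimal Lagrangian submanifold of an irreducible Hermitian symmetric space of compact type is Hamiltonian non-displaceable \cite[Section 7]{IMMO}. In this article we settle all the exceptional cases and show that the conjecture is false.

Our first result has no exceptions, and it allows two different hypersurfaces.

\begin{theorem}\label{thm:iso}
Let $L_0,L_1\subset Q_n(\C)$ be the Gauss images of any two compact isoparametric hypersurfaces of $S^{n+1}$. Then $\varphi(L_0)\cap L_1\neq\emptyset$ for every $\varphi\in\Ham(Q_n(\C))$. If the intersection is transversal, it contains at least two points.
\end{theorem}

In fact, no curvature assumption is needed. Write $\SB(\,\cdot\,)$ for the sum of the Betti numbers over an arbitrary fixed field.

\begin{theorem}\label{thm:gen}
Let $N_0,N_1$ be closed connected oriented hypersurfaces embedded in $S^{n+1}$, with Gauss maps $\G_0,\G_1$, and let $\varphi\in\Ham(Q_n(\C))$. Then
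\[
I=\{(p,q)\in N_0\times N_1 \mid \varphi(\G_0(p))=\G_1(q)\}
\]
is not empty. If the immersions $\varphi\circ\G_0$ and $\G_1$ are transversal, then
\begin{equation}\label{eq:main}
\# I\ \ge\ \tfrac12\,\SB(N_0)\,\SB(N_1).
\end{equation}
\end{theorem}

The constant $\frac12$ is optimal (Remark \ref{rem:sharp}). Minimality, on the other hand, does not force non-displaceability.

\begin{theorem}\label{thm:counter}
Each of the spaces $Q_n(\C)$, $n\ge 8$, and $\C P^n$, $n\ge 15$, contains a compact connected embedded minimal Lagrangian submanifold which is Hamiltonian displaceable.
\end{theorem}

Let us describe the earlier work. For $g=1,2$ the Gauss images are real forms, and their Floer homology was computed by Oh \cite{Oh} and, for pairs, by Iriyeh, Sakai and Tasaki \cite{IST}. The Gauss image with $(g,m_1,m_2)=(3,1,1)$ is the tetrahedral Lagrangian in $Q_3(\C)$, whose Floer cohomology was shown to be non-zero by Smith \cite{Smith}. To our knowledge, the cases $(4,1,k)$ and $(6,1,1)$ had remained open.

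Our proof of Theorem \ref{thm:gen} uses only finite-dimensional Morse theory. Lifting a Lagrangian intersection problem to a contact circle bundle is an idea of Givental \cite{Givental} and of Eliashberg, Hofer and Salamon \cite{EHS}. Path spaces are known to detect Reeb chords between conormal bundles \cite{APS}, \cite{BCS}. Our finite-dimensional model is a variant of Chaperon's broken geodesics \cite{Chaperon}.

Displaceable \emph{monotone} Lagrangian submanifolds of $Q_n(\C)$ and $\C P^n$ were found by Oakley and Usher \cite{OU}, and further ones by Brendel and Piccirilli \cite{BP} and by Lou and Zhang \cite{LZ}. From these works we take the method of displacing a curve in a two-dimensional symplectic quotient. The new point in Theorem \ref{thm:counter} is to find quotients in which a displaceable curve is a geodesic of the Hsiang--Lawson metric \cite{HL}, \cite{Kajigaya}.

The article proceeds as follows. Section \ref{sec:lift} lifts the problem to the unit tangent bundle of the sphere. Section \ref{sec:tools} prepares generating functions and an estimate for path spaces, and Section \ref{sec:proof} proves Theorems \ref{thm:iso} and \ref{thm:gen}. Section \ref{sec:geod} constructs a closed geodesic, from which Section \ref{sec:counter} derives Theorem \ref{thm:counter}. The last section lists what remains open.

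We always assume $n\ge2$, and we give $Q_n(\C)$ and $\C P^n$ their standard K\"ahler structures.

\section{Gauss maps and their Legendrian lifts}\label{sec:lift}

Write $S=S^{n+1}$, and let $d$ be its distance function. The unit tangent bundle
\[
Y=\{(x,v)\in S\times S\mid \langle x,v\rangle=0\}
\]
carries the contact form $\theta=\langle v,dx\rangle$. Its Reeb flow is the geodesic flow
\[
R_t(x,v)=(x\cos t+v\sin t,\,-x\sin t+v\cos t).
\]
The map $\varpi:Y\to Q_n(\C)$, $\varpi(x,v)=[x+\sqrt{-1}\,v]$, is the quotient by this free action of $\R/2\pi\Z$, and $d\theta$ is a constant multiple of the pull-back of the K\"ahler form.

Call a diffeomorphism of $Y$ \emph{strict} if it preserves $\theta$. Strict diffeomorphisms commute with $R_t$. As in any prequantization bundle, a Hamiltonian isotopy of $Q_n(\C)$ lifts to an isotopy of strict diffeomorphisms of $Y$ starting at the identity.

We identify an oriented hypersurface $N\subset S$ with its Legendrian lift
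\[
\Lambda=\{(x,\mathbf n(x))\mid x\in N\}\subset Y,
\]
so that $\G=\varpi|_\Lambda$.

\begin{lemma}\label{lem:betti}
If $\Omega$ is either of the two compact domains bounded by a closed connected hypersurface $N\subset S$, then $\SB(N)=2\,\SB(\Omega)$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the other domain. The Mayer--Vietoris sequence gives $\SB(N)=\SB(\Omega)+\SB(\Omega')$, and Alexander duality gives $\SB(\Omega)=\SB(\Omega')$.
\end{proof}

About isoparametric hypersurfaces we need only the following facts.

\begin{proposition}[\cite{Muenzner}, \cite{Palmer}, \cite{MO}]\label{prop:iso}
Let $N\subset S$ be a compact connected isoparametric hypersurface with $g$ distinct principal curvatures. Then $\SB(N)=2g$ over $\Z_2$, and $\G$ is a $g$-fold covering of an embedded minimal Lagrangian submanifold.
\end{proposition}

\section{Generating functions and path spaces}\label{sec:tools}

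\subsection{Perturbed distance functions}
Put
\[
A=\{(x,y)\in S\times S\mid \pi/8<d(x,y)<3\pi/4\}.
\]

\begin{lemma}\label{lem:gen}
Let $\chi$ be a strict diffeomorphism sufficiently $C^1$-close to the identity. Then there is a smooth function $D:A\to\R$ with $|D-d|<\pi/16$ such that $v=-\nabla_xD$ and $w=\nabla_yD$ are unit vectors and
\[
R_{D(x,y)}\,\chi(x,v)=(y,w)\qquad\text{for all }(x,y)\in A .
\]
For $\chi=\mathrm{id}$ one can take $D=d$.
\end{lemma}

\begin{proof}
For $(x,v)\in Y$ and $\tau\in[\pi/16,15\pi/16]$, write $R_\tau\chi(x,v)=(y,w)$ and put $e_\chi(x,v,\tau)=(x,y)$. The map $e_{\mathrm{id}}$ is a diffeomorphism onto $\{\pi/16\le d\le15\pi/16\}$, and $d\circ e_{\mathrm{id}}=\tau$. Hence, for $\chi$ close to the identity, $e_\chi$ is an embedding whose image contains $A$, and $|d\circ e_\chi-\tau|<\pi/16$.

Let $D$ be the $\tau$-component of $e_\chi^{-1}$. Since $\chi$ is strict, the map $(x,v,\tau)\mapsto(y,w)$ pulls $\theta$ back to $\theta+d\tau$. This says that $dD=\langle w,dy\rangle-\langle v,dx\rangle$.
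\end{proof}

\subsection{Growth of homology}
Let $O_0,O_1\subset S$ be non-empty open sets, neither of them dense, with $b_i=\SB(O_i)<\infty$. Let $\mathcal P$ be the space of continuous paths $[0,1]\to S$ from $O_0$ to $O_1$, and let $\mathcal P^t$ be the subspace of $t$-Lipschitz paths. Denote by $\beta(t)$ the rank of $H_*(\mathcal P^t)\to H_*(\mathcal P)$.

\begin{lemma}\label{lem:growth}
$\beta(t)=b_0b_1\,t/\pi+O(1)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Choose $o_0,o_1\in S$ with $-o_i\notin\overline{O_i}$ and $o_1\ne\pm o_0$. Let $\mathcal Q$ be the space of paths from $o_0$ to $o_1$, and define $\mathcal Q^t$ and $\beta_{\mathcal Q}(t)$ in the same way.

For each $j\ge0$ there is exactly one geodesic in $\mathcal Q$ with length in $(j\pi,(j+1)\pi)$. It is non-degenerate of index $jn$, and there are no other geodesics. By \cite[\S\S16--17]{Milnor}, $\mathcal Q$ has the homotopy type of a complex with one cell for each geodesic, and the broken geodesics of energy at most $t^2$ correspond to the subcomplex given by the geodesics of length at most $t$. Since $n\ge2$, the cellular boundary vanishes. The space $\mathcal Q^t$ deforms into these broken geodesics. Conversely, they lie in $\mathcal Q^t$ once they are parametrized with constant speed. Hence $\beta_{\mathcal Q}(t)=t/\pi+O(1)$.

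Joining the points of $O_i$ to $o_i$ by shortest geodesics defines mutually inverse homotopy equivalences between $\mathcal P$ and $O_0\times O_1\times\mathcal Q$. If the three pieces of a path are traversed in times proportional to $\pi,t,\pi$, both maps send $t$-Lipschitz paths to $(t+2\pi)$-Lipschitz paths. The choice of times does not affect their homotopy classes. The K\"unneth formula now gives
\[
b_0b_1\,\beta_{\mathcal Q}(t-2\pi)\le\beta(t)\le b_0b_1\,\beta_{\mathcal Q}(t+2\pi).\qedhere
\]
\end{proof}

\section{Hamiltonian non-displaceability of Gauss images}\label{sec:proof}

It suffices to prove \eqref{eq:main}, because transversality holds trivially when $I=\emptyset$. So we assume transversality, and then $I$ is finite.

Let $\Lambda_0,\Lambda_1$ be the Legendrian lifts of $N_0,N_1$. Lift $\varphi$ to a strict diffeomorphism $\psi$ through a strict isotopy. Subdividing the isotopy, write $\psi=\chi_k\circ\dots\circ\chi_1$, where Lemma \ref{lem:gen} applies to each $\chi_i$. Put $\chi_i=\mathrm{id}$ for $i>k$. Let $D_i$ be the corresponding functions, extended by $0$ to $\{d\le\pi/8\}$.

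Let $\Omega_0$ be the compact domain bounded by $N_0$ \emph{out of} which its normal points. Let $\Omega_1$ be the compact domain bounded by $N_1$ \emph{into} which its normal points. Put $\delta_i=d(\,\cdot\,,\Omega_i)$. Fix $\varepsilon>0$ so small that the sets $\{0<\delta_i<2\varepsilon\}$ are collars swept out diffeomorphically by normal geodesics. The open set $O_i=\{\delta_i<\varepsilon\pi/2\}$ is not dense and is homotopy equivalent to $\Omega_i$. By Lemma \ref{lem:betti}, $b_i=\SB(O_i)=\SB(N_i)/2$.

Fix a smooth function $f:(-\infty,\pi/2)\to[0,\infty)$ such that $f=0$ on $(-\infty,\pi/4]$, $f''>0$ on $(\pi/4,\pi/2)$, and $f(\tau)\to\infty$ as $\tau\to\pi/2$. Let $l>k$. For $(x_0,\dots,x_l)\in S^{\times(l+1)}$ with all $d(x_{i-1},x_i)<3\pi/4$, put
\[
\tau_0=\delta_0(x_0)/\varepsilon,\qquad \tau_i=D_i(x_{i-1},x_i)\ \ (1\le i\le l),\qquad \tau_{l+1}=\delta_1(x_l)/\varepsilon .
\]
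Let $\mathcal X$ be the open set on which all $\tau_i<\pi/2$, and define
\[
E:\mathcal X\to[0,\infty),\qquad E=\varepsilon f(\tau_0)+\sum_{i=1}^l f(\tau_i)+\varepsilon f(\tau_{l+1}).
\]
This function is smooth, because $f(D_i)=0$ where $d\le3\pi/16$. It is proper, because $D_i<\pi/2$ forces $d<9\pi/16$ and $f$ tends to infinity at $\pi/2$.

\begin{proposition}\label{prop:crit}
The critical points of $E$ with $E>0$ are non-degenerate, and their number is at most $\#I\cdot\big((l+2\varepsilon)/8+1\big)$.
\end{proposition}

\begin{proof}
Put $w_0=\nabla\delta_0(x_0)$ and $v_{l+1}=-\nabla\delta_1(x_l)$. For $1\le i\le l$ put $v_i=-\nabla_xD_i$ and $w_i=\nabla_yD_i$, evaluated at $(x_{i-1},x_i)$. Then
\begin{equation}\label{eq:grad}
\nabla_{x_i}E=f'(\tau_i)\,w_i-f'(\tau_{i+1})\,v_{i+1}\qquad(0\le i\le l),
\end{equation}
and each vector on the right is a unit vector when its coefficient is non-zero.

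At a critical point all $f'(\tau_i)$ are therefore equal. If $E>0$, they are positive. So all $\tau_i$ equal one number $\tau\in(\pi/4,\pi/2)$, and
\begin{equation}\label{eq:match}
(x_i,w_i)=(x_i,v_{i+1})\qquad(0\le i\le l).
\end{equation}
By Lemma \ref{lem:gen} and the choice of $\Omega_0$ and $\Omega_1$, on a neighbourhood of the critical point we have
\begin{equation}\label{eq:steps}
\begin{gathered}
(x_0,w_0)=R_{\varepsilon\tau_0}(p),\qquad R_{\varepsilon\tau_{l+1}}(x_l,v_{l+1})=q,\\
(x_i,w_i)=R_{\tau_i}\chi_i(x_{i-1},v_i)\qquad(1\le i\le l),
\end{gathered}
\end{equation}
where $p\in\Lambda_0$ and $q\in\Lambda_1$ depend smoothly on $x_0$ and $x_l$. Since $R_t$ commutes with each $\chi_i$, at the critical point this gives
\[
R_t\psi(p)=q,\qquad t=(l+2\varepsilon)\tau .
\]
Thus $(p,q)\in I$, and the critical point is determined by $(p,t)$. The pair $(p,q)$ determines $t$ modulo $2\pi$, and $t$ lies in an interval of length $(l+2\varepsilon)\pi/4$. This proves the bound.

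Now let a tangent vector lie in the kernel of the Hessian, and denote derivatives along it by dots. Write \eqref{eq:grad} in polar coordinates. Since $f'(\tau)>0$ and $f''(\tau)>0$, all $\dot\tau_i$ equal one number $\dot\tau$, and \eqref{eq:match} holds to first order. Differentiating \eqref{eq:steps}, we get
\[
\dot q=d(R_t\psi)(\dot p)+(l+2\varepsilon)\,\dot\tau\,\mathbf r,
\]
where $\mathbf r$ is the Reeb field. Apply $\theta$. As $\Lambda_0,\Lambda_1$ are Legendrian and $R_t\psi$ is strict, we find $\dot\tau=0$. Projecting by $\varpi$ gives $d\G_1(\dot q)=d(\varphi\circ\G_0)(\dot p)$, so $\dot p=0$ by transversality. Then \eqref{eq:steps} shows inductively that all $\dot x_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Choose $\eta>0$ smaller than every positive critical value of $E$, and so small that $d(x_{i-1},x_i)\le\pi/4+1/l$ for $k<i\le l$ on $\mathcal X^\eta=\{E\le\eta\}$. Joining consecutive points by shortest geodesics defines a map $\sigma:\mathcal X\to\mathcal P$. Its homotopy class does not depend on the times allotted to the segments.

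On $\mathcal X^\eta$, allot times proportional to $\pi$ for $i\le k$ and to $\pi/4+1/l$ for $i>k$. Then $\sigma(\mathcal X^\eta)\subset\mathcal P^{t_1}$, where $t_1=l\pi/4+k\pi+1$. So the restriction of $\sigma$ to $\mathcal X^\eta$ has rank at most $\beta(t_1)$ in homology.

Next put $t_2=(l-k)\pi/2-1$. To $c\in\mathcal P^{t_2}$ assign the points
\[
x_0=\dots=x_k=c(0),\qquad x_{k+j}=c\big(j/(l-k)\big)\quad(1\le j\le l-k).
\]
This defines a map $\mathcal P^{t_2}\to\mathcal X$. Its composition with $\sigma$ is homotopic to the inclusion into $\mathcal P$, because $c$ and the broken geodesic, parametrized accordingly, stay at distance less than $\pi$. So $\sigma$ has rank at least $\beta(t_2)$ in homology.

The Morse inequality, Proposition \ref{prop:crit} and Lemma \ref{lem:growth} now yield
\begin{align*}
\#I\cdot\Big(\frac{l+2\varepsilon}{8}+1\Big)&\ge\dim H_*(\mathcal X,\mathcal X^\eta)
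\ge\dim\operatorname{Coker}\big(H_*(\mathcal X^\eta)\to H_*(\mathcal X)\big)\\
&\ge\beta(t_2)-\beta(t_1)=\frac{b_0b_1}{4}\,l+O(1).
\end{align*}
The data $k,\varepsilon,O_0,O_1$ do not depend on $l$. Letting $l\to\infty$, we obtain $\#I\ge2b_0b_1=\frac12\SB(N_0)\SB(N_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
The intersection is non-empty by Theorem \ref{thm:gen}. Let $g_i$ be the number of distinct principal curvatures of $N_i$. In the transversal case, Proposition \ref{prop:iso} and \eqref{eq:main} give $g_0g_1\cdot\#(\varphi(L_0)\cap L_1)=\#I\ge2g_0g_1$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $N_0$ be a round sphere with centre $o$. Its Gauss image is the real form $S^n$ consisting of the oriented great circles through $o$. For $\varphi=\mathrm{id}$, the set $I$ corresponds to the critical points of $\langle o,\cdot\,\rangle$ on $N_1$. If $N_1$ is isoparametric and $o$ is generic, there are exactly $2g_1$ of them. Hence the bounds in Theorems \ref{thm:iso} and \ref{thm:gen} are attained.
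\end{remark}

The integral-geometric inequality \cite[(6.7)]{IST} says that, for an $n$-dimensional submanifold $R\subset Q_n(\C)$, the average of $\#(a(R)\cap S^n)$ over $a\in SO(n+2)$ is at most $2\Vol(R)/\Vol(S^n)$. Almost all of these intersections are transversal. Theorem \ref{thm:iso} therefore gives the following estimate, which \cite[Section 4]{IMMO} obtained for $g=3$, $n\ge6$, with an additional factor $\frac12$.

\begin{corollary}
For the Gauss image $L$ of any compact isoparametric hypersurface and any $\varphi\in\Ham(Q_n(\C))$, we have $\Vol(\varphi(L))\ge\Vol(S^n)$.
\end{corollary}

\section{A closed geodesic in the slit plane}\label{sec:geod}

We turn to Theorem \ref{thm:counter}. For $w=x+\sqrt{-1}\,y$ put
\[
r_1=|w-1|,\qquad r_2=|w+1|,\qquad \rho=2+r_1+r_2\ge4,
\]
and let $U=\C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$. From $\Delta\rho=(\rho-2)/(r_1r_2)$ and $|\nabla\rho|^2=\rho(\rho-4)/(r_1r_2)$ we get
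\begin{equation}\label{eq:lap}
\Delta\log\rho=\frac{2}{\rho\, r_1r_2},\qquad \int_U\Delta\log\rho\;dx\,dy=2\pi .
\end{equation}
The second formula follows from the divergence theorem, since $\nabla\rho$ is bounded near $\pm1$ and $\nabla\log\rho\sim\nabla\log|w|$ at infinity.

The next proof is a shooting argument in the spirit of \cite{Angenent}.

\begin{proposition}\label{prop:geod}
For $\nu\ge8$, the metric $\rho^{-\nu}|dw|^2$ has a simple closed geodesic $\gamma$ in $U$. It bounds a disc whose area with respect to $\Delta\log\rho\,dx\,dy$ is $2/\nu$ times that of $U$.
\end{proposition}

\begin{proof}
Put $u=\rho^{-\nu/2}$. We parametrize curves by Euclidean arc length $s$ and write $T=(x',y')=(-\sin\alpha,\cos\alpha)$. The geodesic equation is $(uT)'=\nabla u$, or equivalently
\begin{equation}\label{eq:turn}
\alpha'=\frac\nu2\cdot\frac{\rho_xy'-\rho_yx'}{\rho}.
\end{equation}
For $0<a<1$, consider the geodesic starting at $(a,0)$ with $\alpha=0$. Let $s_a$ be the first time at which $x=0$ or $y'=0$.

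In the open first quadrant $\rho_x$ and $\rho_y$ are positive, so $ux'$ and $uy'$ strictly decrease. Thus $x'<0$ on $(0,s_a]$, and the arc avoids $\pm1$. Since $u$ is bounded above, $x'$ is bounded away from $0$ after any positive time. Hence $s_a<\infty$.

We say that $a$ has \emph{type I} if $y'(s_a)>0$, and \emph{type II} if $x(s_a)>0$. The types exclude each other. Both are open conditions, since $x'<0$ and $(uy')'<0$ at $s_a$.

\smallskip
\emph{Small $a$ have type I.} For $0\le x\le a\le\frac12$ and $y>0$, the mean value theorem gives
\[
\rho_x=\frac{1+x}{\sqrt{(1+x)^2+y^2}}-\frac{1-x}{\sqrt{(1-x)^2+y^2}}\le\frac{2a}{\sqrt{1/4+y^2}}.
\]
Also $\rho\ge\sqrt{1/4+y^2}$ and $\rho_y/\rho\le\frac12$. Along the arc $y$ increases and $x$ decreases, so \eqref{eq:turn} yields
\[
\alpha(s_a)\le\frac\nu2\Big(\int_0^\infty\frac{2a\,dy}{1/4+y^2}+\frac a2\Big).
\]
For small $a$ this is less than $\pi/2$.

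\smallskip
\emph{All $a$ close to $1$ have type II.} Consider the vector field $Z=(2xy,\,1-x^2+y^2)$. A direct calculation gives $Z\cdot\nabla r_i=y\,r_i$ for $i=1,2$, and $T\cdot(DZ)T=2y$ for every unit vector $T$. Along a geodesic, therefore,
\begin{equation}\label{eq:mom}
(u\,Z\cdot T)'=-h,\qquad h:=u\,y\Big(\frac\nu2-\frac\nu\rho-2\Big).
\end{equation}
For $y>0$ we have $\rho>4$, and so $h>0$ because $\nu\ge8$.

Suppose that $a\ge\frac12$ does not have type II. Then $x(s_a)=0$, and $Z\cdot T=(1+y^2)y'\ge0$ at $s_a$. Integrating \eqref{eq:mom}, we get
\[
2^{-\nu}(1-a^2)\ge\int_0^{s_a}h\,ds .
\]
Now $s_a\ge\frac12$, and $|\alpha'|\le\nu/4$ by \eqref{eq:turn}. Hence for $\frac1{2\nu}\le s\le\frac1\nu$ the arc lies in the rectangle $[0,1]\times[\frac1{4\nu},\frac1\nu]$, on which $h$ has a positive minimum. So the integral has a positive lower bound independent of $a$, and $a$ cannot be arbitrarily close to $1$.

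\smallskip
Since $(0,1)$ is connected, some $a$ has neither type. Its arc is embedded in the first quadrant and meets both axes orthogonally. The reflections in the axes are isometries, and they extend the arc to a simple closed geodesic in $\{|x|<1\}\subset U$. The curvature form of the metric is $\frac\nu2\Delta\log\rho\,dx\,dy$. The assertion about the area thus follows from the Gauss--Bonnet theorem and \eqref{eq:lap}.
\end{proof}

\section{Displaceable minimal Lagrangian submanifolds}\label{sec:counter}

\subsection{Reduction to the slit plane}
The following lifting principle is well known; compare \cite{AM}.

\begin{lemma}\label{lem:lift}
Let $C$ be a coisotropic submanifold of a closed symplectic manifold $(M,\omega)$. Let $\mathrm{pr}:C\to B$ be a bundle with compact fibres over a symplectic manifold $(B,\omega_B)$, with $\omega|_C=\mathrm{pr}^*\omega_B$. If a compactly supported Hamiltonian isotopy displaces a compact set $F\subset B$, then $\mathrm{pr}^{-1}(F)$ is Hamiltonian displaceable in $M$.
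\end{lemma}

\begin{proof}
Pull the Hamiltonian back to $C$, and extend it to $M$ by means of a tubular neighbourhood and a cut-off function. On $C$ it is constant along the characteristic leaves. So its flow preserves $C$ and covers the given isotopy.
\end{proof}

\begin{proposition}\label{prop:red}
Let a compact connected Lie group $K$ act by holomorphic isometries on a closed K\"ahler manifold $M$ of complex dimension $m$, with moment map $\mu$. Let $j:U\to M$ be a holomorphic immersion with $\mu\circ j=0$. Assume the following.
\begin{enumerate}
\item[(a)] The points $j(w)$ lie on distinct orbits and have a common isotropy group $H$, with $\dim K/H=m-1$.
\item[(b)] There is a group $\Gamma$ of isometries of $M$ which normalizes $K$ and fixes $j(U)$ pointwise, such that every $\Gamma$-fixed vector at $j(w)$ is tangent to $j(U)$.
\item[(c)] Up to constant factors, the metric induced by $j$ is $\Delta\log\rho\,|dw|^2$, and the volume $V(w)$ of the orbit of $j(w)$ satisfies $V^2=\rho^{1-\nu}r_1r_2$, where $\nu\ge8$.
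\end{enumerate}
Then, for $\gamma$ as in Proposition \ref{prop:geod}, $L_\gamma=K\cdot j(\gamma)\cong S^1\times K/H$ is an embedded minimal Lagrangian submanifold, and it is Hamiltonian displaceable.
\end{proposition}

\begin{proof}
Define $J:U\times K/H\to M$ by $J(w,aH)=a\cdot j(w)$. As $\mu\circ J=0$, the orbits in the image of $J$ are isotropic and $\omega$-orthogonal to $j(U)$. As $j$ is holomorphic, they are also orthogonal to $j(U)$ for the metric. By (a), $J$ is then an injective immersion, and $J^*\omega$ is the pull-back of $j^*\omega$.

Hence every simple closed curve $c\subset U$ gives an embedded Lagrangian submanifold $L_c=K\cdot j(c)$. Its volume is the integral of $V$ along $j(c)$. By (c) and \eqref{eq:lap}, this is a constant multiple of the length of $c$ in the metric $\rho^{-\nu}|dw|^2$.

Both $K$ and $\Gamma$ preserve $L_\gamma$, and so they preserve its mean curvature vector $\mathbf H$. By (b), $\mathbf H$ is tangent to $j(U)$ along $j(\gamma)$. It is therefore the variation field of a family $L_{\gamma_t}$ with $\gamma_0=\gamma$. Since $\gamma$ is a geodesic, the first variation formula gives $\int_{L_\gamma}|\mathbf H|^2=0$.

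Finally, $\gamma$ bounds a disc containing at most a quarter of the $j^*\omega$-area of the open disc $U$. By Moser's argument, two smooth closed discs of equal area in $U$ are related by a compactly supported Hamiltonian isotopy. So $\gamma$ is displaced by an isotopy supported in a relatively compact open set $B\subset U$. The set $C=J(B\times K/H)$ is an embedded coisotropic submanifold, and Lemma \ref{lem:lift} applies.
\end{proof}

\subsection{Complex hyperquadrics}
Let $n\ge8$ and write $\R^{n+2}=\R^{n-2}\oplus\R^2\oplus\R^2$. Let $K=SO(n-2)\times SO(2)\times SO(2)$, and fix a unit vector $e_i$ in the $i$-th summand. On $U$ define the nowhere vanishing holomorphic functions
\[
\lambda_1=\sqrt{-2},\qquad\lambda_2=\sqrt{1-w},\qquad\lambda_3=\sqrt{1+w}.
\]
They satisfy $\sum\lambda_i^2=0$ and $\sum|\lambda_i|^2=\rho$. Put
\[
j(w)=[\lambda_1e_1+\lambda_2e_2+\lambda_3e_3]\in Q_n(\C).
\]
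The moment map at $[z_1+z_2+z_3]$ is proportional to $(\operatorname{Re}z_i\wedge\operatorname{Im}z_i)_{i=1,2,3}$, so it vanishes on $j(U)$.

The orbit of $j(w)$ consists of the points $[\sum\lambda_i\xi_i]$, where $\xi_i$ is a real unit vector in the $i$-th summand. Such a point determines $w$, through the $K$-invariant ratio $z_2^{T}z_2/z_1^{T}z_1=(w-1)/2$. It also determines $(\xi_1,\xi_2,\xi_3)$ up to a common sign. Thus (a) holds, with $K/H=(S^{n-3}\times S^1\times S^1)/\{\pm1\}$.

For (b), take $\Gamma$ to be the subgroup of $O(n-2)\times O(2)\times O(2)$ fixing $e_1,e_2,e_3$. Its fixed subspace in $\C^{n+2}$ is spanned by these three vectors, and $j(U)$ is open in the conic cut out by this subspace.

For (c), the metric induced by $j$ has K\"ahler potential $\log\rho$. The metric of the orbit is $\rho^{-1}\sum|\lambda_i|^2|d\xi_i|^2$. Hence, up to a constant factor,
\[
V^2=\Big(\frac2\rho\Big)^{n-3}\frac{r_1}{\rho}\,\frac{r_2}{\rho}.
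\]
So (c) holds with $\nu=n$, and Proposition \ref{prop:red} gives the following.

\begin{corollary}\label{cor:Q}
For $n\ge8$, $Q_n(\C)$ contains a Hamiltonian displaceable embedded minimal Lagrangian submanifold diffeomorphic to $S^1\times\big((S^{n-3}\times S^1\times S^1)/\{\pm1\}\big)$.
\end{corollary}

\subsection{Complex projective spaces}
We first treat $\C P^{15}$. Regard $\C^{16}$ as the space of pairs $(X_1,X_2)$ of complex $4\times2$ matrices. Let $\mathbb T$ be the $3$-torus of pairs $(t_1,t_2)$ of diagonal unitary $2\times2$ matrices with $\det t_1\det t_2=1$. The group $K=U(4)\times\mathbb T$ acts by
\[
(X_1,X_2)\longmapsto(aX_1t_1,\ \bar aX_2t_2).
\]
The moment map vanishes exactly where $X_1X_1^*=\overline{X_2X_2^*}$ and all four columns have the same length.

Since $U$ is simply connected and $\sqrt{1-w}\neq\pm\sqrt2$ on $U$, there are holomorphic functions $p,q$ on $U$ with
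\[
p^2-q^2=\sqrt2,\qquad p^2+q^2=\sqrt{1-w}.
\]
Then $(2pq)^2=-(1+w)$ and $2(|p|^2+|q|^2)^2=\rho$. Put
\[
P=\begin{pmatrix}p&q\\q&p\end{pmatrix},\qquad X=\begin{pmatrix}P\\0\end{pmatrix},\qquad j(w)=[X:X].
\]
The matrix $PP^*$ is real, so $\mu\circ j=0$. Since $w$ is a rational function of $p/q$, the map $j$ is an immersion. We check the conditions of Proposition \ref{prop:red}.

\smallskip
(a) The matrix $W=X_2^TX_1$ transforms into $t_2Wt_1$. At $j(w)$ it equals $P^2$, whose entries are all non-zero. The invariant
\[
\frac{W_{11}W_{22}}{W_{12}W_{21}}=\frac{w-1}{w+1}
\]
separates the orbits. If $(a,t_1,t_2)$ multiplies $(X,X)$ by a scalar $c$, then $t_2P^2t_1=c^2P^2$. So $t_1,t_2$ are scalars with $t_1t_2=c^2$. As $P$ is invertible, $a$ acts on $\C^2\oplus0$ as the scalar $c/t_1$. Conversely, all such elements of $K$ fix $j(w)$. Thus $H$ is independent of $w$ and has dimension $5$, and $\dim K/H=14$.

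\smallskip
(b) Let $\Gamma$ be generated by $1\times U(2)\subset U(4)$, by the interchange of $X_1$ and $X_2$, and by the map which interchanges both the first two rows and the two columns in each $X_i$. It normalizes $K$. Its fixed subspace in $\C^{16}$ consists of the pairs $(X,X)$ as above with arbitrary $p,q$, and $j(U)$ is open in the corresponding projective line.

\smallskip
(c) The induced metric has potential $\log(|p|^2+|q|^2)=\frac12\log\rho+\mathrm{const}$. To compute $V$, rescale $(p,q)$ to a unit vector and put
\[
(u_1,u_2,u_3)=(2\operatorname{Re}p\bar q,\ 2\operatorname{Im}p\bar q,\ |p|^2-|q|^2)\in S^2 .
\]
The numbers $1-u_1^2$, $1-u_2^2$, $1-u_3^2$ equal $|p^2-q^2|^2$, $|p^2+q^2|^2$, $|2pq|^2$, respectively. That is,
\[
1-u_1^2=\frac4\rho,\qquad1-u_2^2=\frac{2r_1}\rho,\qquad1-u_3^2=\frac{2r_2}\rho .
\]
Up to a constant, $V^2$ is the Gram determinant of the vectors generated by a fixed complement of the Lie algebra of $H$. These vectors are Hermitian-orthogonal to $(X,X)$ because $\mu=0$, so we may use the Euclidean inner product. The complement consists of three parts.
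\begin{itemize}
\item \emph{The off-diagonal blocks of $\mathfrak u(4)$.} A complex $2\times2$ block $N$ generates a vector of squared length $2\operatorname{tr}(NPP^*N^*)$, orthogonal to the other two parts. Since $\det PP^*=1-u_1^2$, this part contributes $(1-u_1^2)^4$.
\item \emph{The Lie algebra of $\mathbb T$.} It rotates the phases of four unit columns and contributes a constant.
\item \emph{The upper block $\mathfrak{su}(2)$.} Modulo the phase directions, it rotates the four points of $\C P^1=S^2$ given by the columns of $P$ and $\bar P$. These points are $b=(u_1,\pm u_2,\pm u_3)$. The Gram matrix is thus proportional to
\[
\sum_b(1-bb^T)=4\operatorname{diag}(1-u_1^2,\,1-u_2^2,\,1-u_3^2).
\]
\end{itemize}
Altogether, $V^2$ is proportional to $(1-u_1^2)^5(1-u_2^2)(1-u_3^2)$, hence to $\rho^{-7}r_1r_2$. So (c) holds with $\nu=8$, and we obtain the following.

\begin{corollary}\label{cor:P}
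$\C P^{15}$ contains a Hamiltonian displaceable compact connected embedded minimal Lagrangian submanifold.
\end{corollary}

To raise the dimension we use a standard product construction; see \cite{CLU}.

\begin{lemma}\label{lem:stab}
If $\C P^m$ contains a Hamiltonian displaceable compact connected embedded minimal Lagrangian submanifold $L$, then so does $\C P^{m+1}$.
\end{lemma}

\begin{proof}
The hypersurface
\[
C=\{[z:\zeta]\in\C P^{m+1}\mid |z|^2=(m+1)|\zeta|^2\}
\]
is a circle bundle over $\C P^m$ by $\mathrm{pr}[z:\zeta]=[z]$, and $\omega|_C=\frac{m+1}{m+2}\mathrm{pr}^*\omega$. So $L'=\mathrm{pr}^{-1}(L)$ is a compact connected embedded Lagrangian submanifold. It is displaceable by Lemma \ref{lem:lift}.

A Lagrangian submanifold of $\C P^m$ is minimal if and only if the cones over its local horizontal lifts $F$ to $S^{2m+1}$ are special Lagrangian. This means that $\det(F,\partial_1F,\dots,\partial_mF)$ has constant argument. Given such a lift $F$ of $L$, the map
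\[
F'=\frac1{\sqrt{m+2}}\Big(\sqrt{m+1}\,e^{\sqrt{-1}\,t}F,\ e^{-\sqrt{-1}\,(m+1)t}\Big)
\]
is a local horizontal lift of $L'$. In its determinant the powers of $e^{\sqrt{-1}\,t}$ cancel, leaving a constant multiple of the determinant for $F$. Hence $L'$ is minimal.
\end{proof}

Theorem \ref{thm:counter} follows from Corollaries \ref{cor:Q} and \ref{cor:P} and Lemma \ref{lem:stab}.

\section{Open problems}

The results above leave the following questions open.
\begin{enumerate}
\item Our argument does not compute Floer homology. For $L_0=L_1$, the lower bound $2$ in Theorem \ref{thm:iso} need not be optimal, as the case $g=2$ shows \cite{Oh}. What is the least number of transversal intersection points of $L$ and $\varphi(L)$ when $g=4$ or $6$?
\item What are the smallest dimensions in which $Q_n(\C)$ and $\C P^n$ contain displaceable minimal Lagrangian submanifolds?
\item Does the conjecture of \cite{IMMO} hold for homogeneous, or for Hamiltonian stable, minimal Lagrangian submanifolds? A test case is $PSU(d)\subset\C P^{d^2-1}$ when $d$ is not a prime power; see \cite{SBZ}.
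\end{enumerate}

\begin{thebibliography}{99}

\bibitem{APS} A.~Abbondandolo, A.~Portaluri and M.~Schwarz, \emph{The homology of path spaces and Floer homology with conormal boundary conditions}, J. Fixed Point Theory Appl. \textbf{4} (2008).

\bibitem{AM} M.~Abreu and L.~Macarini, \emph{Remarks on Lagrangian intersections in toric manifolds}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem{Angenent} S.~B.~Angenent, \emph{Shrinking doughnuts}, in: Nonlinear Diffusion Equations and Their Equilibrium States 3, Birkh\"auser, 1992.

\bibitem{BP} J.~Brendel and A.~Piccirilli, \emph{On Lagrangians of Oakley--Usher type}, arXiv:2607.15136.

\bibitem{BCS} F.~Bro\'ci\'c, D.~Cant and E.~Shelukhin, \emph{The chord conjecture for conormal bundles}, arXiv:2401.08842.

\bibitem{CLU} I.~Castro, H.~Li and F.~Urbano, \emph{Hamiltonian-minimal Lagrangian submanifolds in complex space forms}, Pacific J. Math. \textbf{227} (2006).

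\bibitem{Chaperon} M.~Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris \textbf{298} (1984).

\bibitem{EHS} Y.~Eliashberg, H.~Hofer and D.~Salamon, \emph{Lagrangian intersections in contact geometry}, Geom. Funct. Anal. \textbf{5} (1995).

\bibitem{Givental} A.~B.~Givental, \emph{Nonlinear generalization of the Maslov index}, Adv. Soviet Math. \textbf{1} (1990).

\bibitem{HL} W.-Y.~Hsiang and H.~B.~Lawson, \emph{Minimal submanifolds of low cohomogeneity}, J. Differential Geom. \textbf{5} (1971).

\bibitem{IMMO} H.~Iriyeh, H.~Ma, R.~Miyaoka and Y.~Ohnita, \emph{Hamiltonian non-displaceability of Gauss images of isoparametric hypersurfaces}, Bull. London Math. Soc. \textbf{48} (2016); arXiv:1510.05057.

\bibitem{IST} H.~Iriyeh, T.~Sakai and H.~Tasaki, \emph{Lagrangian Floer homology of a pair of real forms in Hermitian symmetric spaces of compact type}, J. Math. Soc. Japan \textbf{65} (2013).

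\bibitem{Kajigaya} T.~Kajigaya, \emph{Reductions of minimal Lagrangian submanifolds with symmetries}, arXiv:1710.05535.

\bibitem{LZ} H.~Lou and S.~Zhang, \emph{Displaceability of monotone Lagrangians in $\C P^3(\sqrt2)$ and $Q^4(\sqrt2)$}, arXiv:2611.25699.

\bibitem{MO} H.~Ma and Y.~Ohnita, \emph{On Lagrangian submanifolds in complex hyperquadrics and isoparametric hypersurfaces in spheres}, Math. Z. \textbf{261} (2009); \emph{Hamiltonian stability of the Gauss images of homogeneous isoparametric hypersurfaces I}, J. Differential Geom. \textbf{97} (2014).

\bibitem{Milnor} J.~Milnor, \emph{Morse Theory}, Ann. of Math. Studies \textbf{51}, Princeton Univ. Press, 1963.

\bibitem{Muenzner} H.~F.~M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren I, II}, Math. Ann. \textbf{251} (1980) and \textbf{256} (1981).

\bibitem{OU} J.~Oakley and M.~Usher, \emph{On certain Lagrangian submanifolds of $S^2\times S^2$ and $\C P^n$}, Algebr. Geom. Topol. \textbf{16} (2016).

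\bibitem{Oh} Y.-G.~Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks III: Arnold--Givental conjecture}, in: The Floer Memorial Volume, Birkh\"auser, 1995.

\bibitem{Palmer} B.~Palmer, \emph{Hamiltonian minimality and Hamiltonian stability of Gauss maps}, Differential Geom. Appl. \textbf{7} (1997).

\bibitem{SBZ} A.~Sawicki, A.~Bor\'owka and K.~\.Zyczkowski, \emph{Maximally entangled states are non-displaceable in prime-power local dimensions}, arXiv:2612.09574.

\bibitem{Smith} J.~Smith, \emph{Floer cohomology of Platonic Lagrangians}, arXiv:1510.08031.

\end{thebibliography}

\end{document}
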